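\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,footskip=1.5em]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\EV}{\mathbb{E}}
\DeclareMathOperator{\PV}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\let\emptyset\varnothing
\let\eps\varepsilon

\begin{document}

\title{Sharp bounds for distinct degrees in induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $n$-vertex graph with no clique or independent set on more than $h$ vertices has an induced subgraph with
\[\Omega\left(\left(\frac{n^2}{h}\log\left(1+\frac{n}{h^2}\right)\right)^{1/3}\right)\]
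distinct degrees, and that this is optimal up to an absolute constant for all $2\log n\le h\le n$. For $h\ge n^{1/2}$ the bound is $\Omega(n/h)$, as conjectured by Narayanan and Tomon. Earlier bounds of Long and Ploscaru were sharp up to a factor $n^{o(1)}$. When $h/n^{1/2}\to\infty$, we also obtain the optimal constant, finding $(1-o(1))n/h$ distinct degrees.
\end{abstract}

\maketitle

\section{Introduction}
Cliques and independent sets are together known as \emph{homogeneous} sets, and $\hom(G)$ denotes the largest size of such a set in a graph $G$. By classical results of Erd\H{o}s and Szekeres~\cite{ES} and Erd\H{o}s~\cite{E47}, the least value of $\hom(G)$ among $n$-vertex graphs lies between $(\log n)/2$ and $2\log n$; our logarithms are binary. A recurring theme in Ramsey theory is that a graph in which $\hom(G)$ is small must have a rich supply of induced subgraphs. One measure of this richness is $f(G)$, the maximum number of distinct degrees in an induced subgraph of $G$. How small can $f(G)$ be, given $n$ and $h=\hom(G)$?

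Erd\H{o}s, Faudree and S\'os~\cite{E92} conjectured that $f(G)=\Omega(n^{1/2})$ when $h=O(\log n)$, and Bukh and Sudakov~\cite{BS} proved this. Narayanan and Tomon~\cite{NT} then showed that $f(G)=\Omega((n/h)^{1/2})$ for all graphs, and conjectured that $f(G)=\Omega(n/h)$ whenever $h>n^{1/2}$. Jenssen, Keevash, Long and Yepremyan~\cite{JKLY} found the correct order at both ends of the range: they proved that $f(G)=\Omega(n^{2/3})$ when $h=O(\log n)$, and that $f(G)\ge n/h$ when $h\ge Cn^{9/10}$ for a suitable constant $C$. In between, the best bounds we know of are those of Long and Ploscaru~\cite{LP1,LP2}, namely
\[f(G)=\Omega\left(\frac{n/h}{\log^{7/2}(n/h)}\right)\qquad\text{and}\qquad f(G)\ge\left(\frac{n^2}{h}\right)^{1/3}e^{-O((\log n)^{2/3})}\]
for $h\ge n^{1/2}$ and $h\le n^{1/2}$ respectively.

Here we determine the order of magnitude throughout. Put
\[\Phi(n,h)=\left(\frac{n^2}{h}\log\left(1+\frac{n}{h^2}\right)\right)^{1/3},\]
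and note that this is decreasing in $h$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that every $n$-vertex graph $G$ satisfies
\[f(G)\ge c\,\Phi(n,\hom(G)).\]
\end{theorem}

For $h\ge n^{1/2}$ we have $\Phi(n,h)=\Theta(n/h)$, so Theorem~\ref{thm:lower} proves the conjecture of Narayanan and Tomon. In particular, $\max\{\hom(G),f(G)\}=\Omega(n^{1/2})$ for every graph. For $h\le n^{1/2-\eps}$, it replaces the loss of $e^{O((\log n)^{2/3})}$ in~\cite{LP2} by a gain of $(\eps\log n)^{1/3}$. For $h\le C\log n$, it recovers the bound of order $n^{2/3}$ from~\cite{JKLY}, with a constant of order $C^{-1/3}$. None of these bounds can be improved.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for all sufficiently large $n$ and all integers $h$ with $2\log n\le h\le n$, some $n$-vertex graph $G$ has $\hom(G)\le h$ and $f(G)\le C\,\Phi(n,h)$.
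\end{theorem}

For $h\ge n^{1/2}$, the example is a disjoint union of $\lceil n/h\rceil$ cliques. Narayanan and Tomon~\cite{NT} showed that this example is asymptotically extremal when $n/h$ is bounded, and the result of~\cite{JKLY} above shows that it is exactly extremal when $h\ge Cn^{9/10}$. Our last result extends the asymptotic statement to all $h$ much larger than $n^{1/2}$.

\begin{theorem}\label{thm:asymp}
For every $\eps>0$ there is a $C>0$ such that the following holds. If $h\ge Cn^{1/2}$ is an integer and $G$ is an $n$-vertex graph with $\hom(G)\le h$, then $f(G)\ge(1-\eps)n/h$.
\end{theorem}

By Theorem~\ref{thm:upper}, the conclusion fails when $h$ is a small multiple of $n^{1/2}$, so this range is optimal up to the value of $C$.

Our proofs use several earlier ideas. Counting pairs of equal degree in a random induced subgraph goes back to~\cite{BS}, and the hypothesis on $\hom(G)$ enters mainly through an inequality from~\cite{NT}. Choosing the inclusion probabilities themselves at random, by combining neighbourhood vectors, is an idea from~\cite{JKLY}. Long and Ploscaru~\cite{LP1,LP2} developed it into a method for combining many independent perturbations, and identified the role of what they call pressure, of which our notion of load is a variant. The main new ingredient is a refinement procedure whose costs at different scales form a convergent series.

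Section~\ref{sec:prelim} contains notation and some elementary estimates. Section~\ref{sec:sep} sets up the random subgraph and the refinement procedure. Theorems~\ref{thm:lower},~\ref{thm:asymp} and~\ref{thm:upper} are proved in Sections~\ref{sec:small},~\ref{sec:large} and~\ref{sec:constr} respectively, and Section~\ref{sec:conc} describes what remains open. The constants have not been optimised.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $G=(V,E)$ be a graph on $n$ vertices, with complement $\overline G$. We write $\Gamma(x)$ for the neighbourhood of $x$, and $a_{xv}$ for the indicator of $xv\in E$. For $x\in V$ and $U\subset V$, put $d_U(x)=|\Gamma(x)\cap U|$. The set of unordered pairs from $A$ is $A^{(2)}$. For $Y\subset V$, the \emph{$Y$-distance} between $x$ and $y$ is
\[\delta_Y(x,y)=|(\Gamma(x)\triangle\Gamma(y))\cap Y|=\sum_{v\in Y}|a_{xv}-a_{yv}|.\]
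The \emph{mean $Y$-distance} of a set $A$ is the average of $\delta_Y$ over $A^{(2)}$, or $0$ if $|A|\le1$.

The following observation will be used more than once. If $T\subset Y$ is disjoint from $\Gamma(x)$, then each $y\in T$ has degree at most $\delta_Y(x,y)$ in $G[T]$. If instead $T\subset Y\cap\Gamma(x)$, then the same holds in $\overline G[T]$.

\subsection{Graph theoretic estimates}
The theorem of Caro~\cite{Caro} and Wei~\cite{Wei} states that a graph with degrees $d_1,\dots,d_m$ has an independent set of size at least $\sum_i1/(d_i+1)$. Its next consequence is taken from~\cite{NT}.

\begin{proposition}\label{prop:harmonic}
For every $Y\subset V$, we have
\[\sum_{\{x,y\}\in Y^{(2)}}\frac1{\delta_Y(x,y)+1}\le n\hom(G).\]
\end{proposition}
\begin{proof}
Fix $x\in Y$, and apply the Caro--Wei theorem to $G[Y\setminus(\Gamma(x)\cup\{x\})]$ and to $\overline G[Y\cap\Gamma(x)]$. By the observation above, the pairs containing $x$ contribute at most $2\hom(G)$. Now sum over $x$.
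\end{proof}

We need two ways of cutting a set in two so that few close pairs are separated. The first is an instance of the familiar averaging over the cuts of an $\ell_1$-metric; compare~\cite{LLR}.

\begin{proposition}\label{prop:ordinary}
If $A\subset V$ has mean $Y$-distance greater than $r>0$, then $A$ has a partition into nonempty sets $A_1,A_2$ such that
\[\sum_{x\in A_1,\,y\in A_2}\frac1{\delta_Y(x,y)}\le\frac{|A_1||A_2|}{r},\]
all denominators being nonzero.
\end{proposition}
\begin{proof}
For $v\in Y$, let $\Sigma_v$ be the set of pairs in $A^{(2)}$ with exactly one vertex in $\Gamma(v)$. A pair $\{x,y\}$ lies in $\delta_Y(x,y)$ of these sets, so
\[\sum_{v\in Y}\sum_{\{x,y\}\in\Sigma_v}\frac1{\delta_Y(x,y)}\le\binom{|A|}2<\frac1r\sum_{v\in Y}|\Sigma_v|.\]
Hence, for some $v$, the inner sum on the left is strictly less than $|\Sigma_v|/r$. In particular $\Sigma_v\ne\emptyset$, and we take $A_1=A\cap\Gamma(v)$ and $A_2=A\setminus\Gamma(v)$.
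\end{proof}

The second applies when the mean distance is small. It is the source of the logarithmic factor in Theorem~\ref{thm:lower}.

\begin{proposition}\label{prop:extra}
Let $h=\hom(G)$, $0<p\le1/4$ and $m\ge4/p$. Suppose that $A\subset V$ has size at least $10\cdot2^{4ph}m$ and mean $A$-distance at most $p|A|/40$. Then there are a set $S\subset A$ and a partition of $A$ into sets $A_1,A_2$, each of size at least $m$, such that
\[\sum_{x\in A_1,\,y\in A_2}\frac1{|d_S(x)-d_S(y)|}\le\frac{2|A|^2}{pm},\]
all denominators being nonzero.
\end{proposition}
\begin{proof}
Put $r=p|A|/40$. By averaging, some $x\in A$ is within $A$-distance $2r$ of at least $(|A|-1)/2$ other vertices of $A$. Among them is a set $T$ of size at least $(|A|-1)/4\ge|A|/5$ which is either disjoint from $\Gamma(x)$ or contained in it. Accordingly, one of $G[T]$ and $\overline G[T]$ has maximum degree at most $2r$; call this graph $F$.

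We claim that there is an $S\subset T$ with $|S|\ge m$ such that $F[S]$ has minimum degree at least $p|S|$. Suppose not. Starting with $S=T$, and for as long as $|S|\ge m$, choose a vertex of degree less than $p|S|$ in $F[S]$ and remove it and its neighbours from $S$. Each step removes at most $1+p|S|\le2p|S|$ vertices. As $1-2p\ge2^{-4p}$, after $i\le h$ steps we still have $|S|\ge2^{-4ph}|T|\ge m$. We therefore choose at least $h+1$ vertices, and they are independent in $F$, a contradiction.

Fix such an $S$. At most $2r|S|/(p|S|/2)=|A|/10$ vertices of $T$ have more than $p|S|/2$ $F$-neighbours in $S$. So at least $|A|/10\ge m$ vertices of $T$ have at most $p|S|/2$ such neighbours, while the vertices of $S$ have at least $p|S|$. The number of $F$-neighbours of $y$ in $S$ is $d_S(y)$ if $F=G[T]$, and is $|S|-d_S(y)$ or $|S|-d_S(y)-1$ otherwise. In either case there is an open interval of length at least $p|S|/2-1\ge pm/4$ such that at least $m$ vertices of $A$ have their value of $d_S$ below it, and at least $m$ have their value above it.

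Choose $\tau$ uniformly from this interval, and let $A_1=\{y\in A:d_S(y)<\tau\}$ and $A_2=A\setminus A_1$. A pair $\{y,y'\}$ is separated with probability at most $4|d_S(y)-d_S(y')|/(pm)$. The expectation of the sum in the statement is thus at most $2|A|^2/(pm)$.
\end{proof}

\subsection{Probabilistic inequalities}
The next estimate converts anticoncentration of an expected degree into anticoncentration of the degree itself, losing only a constant factor.

\begin{proposition}\label{prop:round}
Let $0<\eta\le1/4$, and let $\alpha$ be a random vector in $[\eta,1-\eta]^V$. Given $\alpha$, let $U$ contain each $v\in V$ independently with probability $\alpha_v$. Let $z\in\{0,\pm1\}^V$, and suppose that $\langle z,\alpha\rangle$ lies in any given closed interval of length $1$ with probability at most $Q$. Then $X=\sum_{v\in U}z_v$ satisfies $\PV(X=a)=O_\eta(Q)$ for every integer $a$.
\end{proposition}
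\begin{proof}
Let $m$ be the number of nonzero entries of $z$. If $m\le1$ then $Q\ge1$, so assume that $m\ge2$. Condition on $\alpha$, so that $X$ has mean $\mu=\langle z,\alpha\rangle$. Write $X=X_1+X_2$, where $X_1$ and $X_2$ are independent and each involves at least $m/3$ nonzero entries of $z$. The characteristic function of $X_i$ at $\theta$ has modulus at most $\exp(-\eta m\sin^2(\theta/2)/3)$, so by Fourier inversion $X_i$ takes any given value with probability $O_\eta(m^{-1/2})$. If $X=a$, then one of $X_1,X_2$ is at least $|\mu-a|/2$ from its mean, and its value determines that of the other. Chebyshev's inequality now gives
\[\PV(X=a\mid\alpha)=O_\eta\left(\frac1{\sqrt m}\min\left\{1,\frac m{(\mu-a)^2}\right\}\right)=O_\eta\left(\frac{\sqrt m}{m+(\mu-a)^2}\right).\]
Averaging over $\mu$, one unit interval at a time, bounds $\PV(X=a)$ by $O_\eta(Q)\sum_{i\ge0}\sqrt m/(m+i^2)=O_\eta(Q)$.
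\end{proof}

We also use Bernstein's inequality (see~\cite{BLM}) in the following form.

\begin{proposition}\label{prop:bern}
If $Z$ is a sum of independent random variables with values in $[0,2]$, and $Z$ has variance at most $\sigma^2$, then for all $\lambda>0$,
\[\PV(|Z-\EV Z|\ge\lambda)\le2\exp\left(-\min\left\{\frac{\lambda^2}{4\sigma^2},\frac{3\lambda}8\right\}\right).\]
\end{proposition}

\section{Separating pairs of vertices}\label{sec:sep}
Our plan is to mark a random set $R$ of vertices, and then to choose a random set $U$, depending on $R$, so that marked vertices rarely have the same number of neighbours in $U$. We first reduce this to the deterministic problem of finding a good family of `tests', and then describe how to build such a family. Throughout this section we fix $0<\eta\le1/4$ and $0<\gamma\le1$. Implied constants depend on $\eta$ only.

\subsection{Tests}
Fix disjoint subsets of $V$, called \emph{blocks}, each of size at most $1/\gamma$. A \emph{$\gamma$-sample} $R$ is formed by picking at most one vertex from each block, independently for different blocks, so that each vertex of a block is picked with probability $\gamma$. If $x$ and $y$ lie in different blocks, then $\PV(x,y\in R)=\gamma^2$, and $\PV(u\in R\mid x,y\in R)\le\gamma$ for all $u\ne x,y$.

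Let $\cP$ be a partition of a set $Y\subset V$. For a part $A$ and $v\in Y$, let $m_A(v)\in\{0,1\}$ be a most common value of $a_{uv}$ among $u\in A$, and put $b_{uv}=a_{uv}-m_A(v)$ for $u\in A$. The \emph{load} of $v\in Y$ is
\[\ell_\cP(v)=\sum_{u\in Y}b_{uv}^2=\sum_{A\in\cP}\min\{d_A(v),|A|-d_A(v)\}.\]
There are two kinds of \emph{test}, and each assigns a \emph{strength} $\sigma(x,y)$ to every pair of vertices.
\begin{enumerate}
\item A \emph{set test} is a set $S\subset V$. Its strength is $\sigma(x,y)=|d_S(x)-d_S(y)|$.
\item A \emph{partition test} is a pair $(\cP,L)$, where $\cP$ is a partition of some $Y\subset V$ in which all loads are at most $L$. Its strength is $\sigma(x,y)=\delta_Y(x,y)/\sqrt{1+\gamma L}$ if $x$ and $y$ lie in the same part of $\cP$, and $0$ otherwise.
\end{enumerate}
A \emph{family of tests} is a finite list of tests with positive weights of total at most $1$. If the strengths are $\sigma_i$ and the weights are $w_i$, then the \emph{cost} of a pair is
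\[q(x,y)=\frac1{1+\max_iw_i\sigma_i(x,y)}.\]
For a set $\Sigma$ of pairs, $q(\Sigma)$ denotes the sum of their costs.

\begin{lemma}\label{lem:tests}
Given a family of tests and a $\gamma$-sample $R$, there are a random vector $\alpha\in[1-3\eta,1-\eta]^V$ and a random set $U\subset V$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item Given $R$ and $\alpha$, the set $U$ contains each $v$ independently with probability $\alpha_v$.
\item For all $x,y$ in different blocks and every integer $a$,
\[\PV(d_U(x)-d_U(y)=a\mid x,y\in R)=O(q(x,y)).\]
\end{enumerate}
\end{lemma}
\begin{proof}
We attach a random vector $\xi\in[-1,1]^V$ to each test. The variables $\theta$ and $\theta_u$ below are uniform on $[-1,1]$, are independent of each other and of $R$, and are drawn afresh for each test. For a set test $S$, let $\xi=\theta\mathbf 1_S$. For a partition test $(\cP,L)$ on $Y$, put $\lambda=\sqrt{1+\gamma L}$ and $\phi(t)=t/(1+|t|)$, and let
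\[\xi_v=\phi\left(\frac1\lambda\sum_{u\in R\cap Y}\theta_ub_{uv}\right)\]
for $v\in Y$, with $\xi_v=0$ for $v\notin Y$. Writing $\xi^i$ for the vector of the $i$th test, we set
\[\alpha=(1-2\eta)\mathbf 1+\eta\sum_iw_i\xi^i\]
and define $U$ by (i).

Condition on $x,y\in R$ and let $z_v=a_{xv}-a_{yv}$, so that $d_U(x)-d_U(y)=\sum_{v\in U}z_v$. Consider any test with weight $w$ and strength $\sigma=\sigma(x,y)>0$. By Proposition~\ref{prop:round}, and since probabilities are at most $1$, it suffices to show that $\langle z,\alpha\rangle$ lies in any given interval of length $1$ with probability $O(1/(w\sigma))$. For a set test this is clear, as $\langle z,\alpha\rangle$ is a linear function of $\theta$ with slope $\pm\eta w\sigma$.

For a partition test, $x$ and $y$ lie in the same part. Hence, for each $v\in Y$, we have $z_v=b_{xv}-b_{yv}$, where $b_{xv}$ and $b_{yv}$ are both in $\{0,1\}$ or both in $\{0,-1\}$. So if $z_v\ne0$, exactly one of them is nonzero. Exchanging $x$ and $y$ if necessary, we may assume that
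\[T=\{v\in Y:z_v\ne0\text{ and }b_{xv}\ne0\}\]
has size at least $\delta_Y(x,y)/2$. Note that $z_vb_{xv}$ equals $1$ on $T$ and $0$ on $Y\setminus T$. Put
\[Z_v=\frac1\lambda\sum_{u\in(R\cap Y)\setminus\{x\}}\theta_ub_{uv},\]
and fix $R$ and all the uniform variables except the variable $\theta_x$ of this test. Since $\phi'(t)=(1+|t|)^{-2}$, the derivative of $\langle z,\alpha\rangle$ with respect to $\theta_x$ is at least
\[\frac{\eta w}\lambda\sum_{v\in T}\frac1{(2+|Z_v|)^2}\ge\frac{\eta w}\lambda\cdot\frac{|T|^2}{\sum_{v\in T}(2+|Z_v|)^2}\]
throughout $[-1,1]$. The conditional probability that $\langle z,\alpha\rangle$ lies in the given interval is at most half the reciprocal of the right hand side. Finally,
\[\EV[Z_v^2\mid x,y\in R]\le\frac{1+\gamma\ell_\cP(v)}{\lambda^2}\le1,\]
so $(2+|Z_v|)^2$ has expectation at most $9$. The required probability is therefore at most $9\lambda/(2\eta w|T|)\le9/(\eta w\sigma)$.
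\end{proof}

\subsection{The refinement procedure}
A partition test is strong on pairs that lie in the same part but are far apart. We shall refine a partition gradually, separating a pair only when the current partition already takes care of it. As the parts become tighter the loads fall, and the next test can deal with closer pairs.

The procedure takes a real number $\rho>0$ and an integer $I\ge0$. For $j\in\mathbb Z$, put
\[r_j=2^j\rho,\qquad w_j=\frac1{8(1+j^2)},\qquad L_j=\frac{r_j}{\eta w_j},\]
and note that $\sum_{j\in\mathbb Z}w_j\le1/2$. Choose $J\ge1$ with $r_J\ge n$, and set $V_J=V$ and $\cP_J=\{V\}$. For $j=J,J-1,\dots,1-I$, \emph{round $j$} turns the partition $\cP_j$ of $V_j$ into a partition $\cP_{j-1}$ of a set $V_{j-1}\subset V_j$ in two steps.
\begin{enumerate}
\item Split parts in two, one at a time, until every part has mean $V_j$-distance at most $r_{j-1}$. A part of larger mean distance is split using Proposition~\ref{prop:ordinary} with $Y=V_j$ and $r=r_{j-1}$; we call this an \emph{ordinary split}. We also permit arbitrary \emph{extra splits} of a part into two nonempty sets, provided that the bound on the mean distances holds when the step ends.
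\item Delete the vertices whose load in the resulting partition exceeds $L_{j-1}$. The surviving vertices form $V_{j-1}$, and $\cP_{j-1}$ is the partition induced on them.
\end{enumerate}
Deleting vertices cannot increase a load, and $L_J\ge n$. Thus $(\cP_j,L_j)$ is a partition test for each $-I\le j\le J$. Let $\Sigma_j$ be the set of pairs separated by ordinary splits in round $j$, and let $\Sigma_*$ be the set of pairs contained in a part of $\cP_{-I}$. Every pair in $V_{-I}$ lies in some $\Sigma_j$, lies in $\Sigma_*$, or is separated by an extra split.

\begin{lemma}\label{lem:refine}
We have $|V_{-I}|\ge(1-\eta)n$. Moreover, any family containing the tests $(\cP_j,L_j)$ with weights $w_j$, for $-I\le j\le J$, satisfies
\begin{align}
q(\Sigma_j)&=O\left(|\Sigma_j|\,w_j^{-3/2}\,\frac{\sqrt{1+\gamma r_j}}{r_j}\right),\label{eq:round}\\
\sum_{j=1}^Jq(\Sigma_j)&=O\left(n^2\,\frac{\sqrt{1+\gamma\rho}}{\rho}\right),\label{eq:top}\\
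q(\Sigma_*)&=O\left(n\hom(G)\,w_{-I}^{-3/2}\sqrt{1+\gamma r_{-I}}\right).\label{eq:last}
\end{align}
\end{lemma}
\begin{proof}
After the first step of round $j$, the sum of the loads is at most
\[\sum_A\sum_{v\in V_j}\frac{2d_A(v)(|A|-d_A(v))}{|A|}=\sum_A\frac2{|A|}\sum_{\{x,y\}\in A^{(2)}}\delta_{V_j}(x,y)\le nr_{j-1},\]
where $A$ runs over the parts. So at most $\eta w_{j-1}n$ vertices are deleted in this round, and at most $\eta n$ in all.

Put $\kappa_j=\sqrt{1+\gamma L_j}/w_j$, so that $1\le\kappa_j\le\eta^{-1/2}w_j^{-3/2}\sqrt{1+\gamma r_j}$. If $x$ and $y$ lie in the same part of $\cP_j$, then
\[q(x,y)\le\frac1{1+\delta_{V_j}(x,y)/\kappa_j}\le\frac{\kappa_j}{\delta_{V_j}(x,y)+1}.\]
This applies to every pair in $\Sigma_j$. Summing Proposition~\ref{prop:ordinary} over the ordinary splits of round $j$ gives $q(\Sigma_j)\le\kappa_j|\Sigma_j|/r_{j-1}$, which proves~\eqref{eq:round}. For $j\ge1$ we have $\sqrt{1+\gamma r_j}/r_j\le2^{-j/2}\sqrt{1+\gamma\rho}/\rho$, so~\eqref{eq:top} follows. Finally,~\eqref{eq:last} follows from the last display with $j=-I$ and Proposition~\ref{prop:harmonic}.
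\end{proof}

\section{Small homogeneous sets}\label{sec:small}
We now prove Theorem~\ref{thm:lower}. To find $\Omega(k)$ distinct degrees, we need the average cost of a pair to be $O(1/k)$. Running the procedure with $I=0$ and $\rho=n/h$ already does this for $k=\min\{n/h,(n^2/h)^{1/3}\}$. To gain the logarithm, we continue with rounds $j\le0$. In these rounds, ordinary splits cost more than $1/k$ per pair, so we can afford them only if the parts are small. We use extra splits to keep them small.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\eta=1/4$, and write $h=\hom(G)$ and $t=n/h^2$.

\begin{claim}\label{claim:count}
Let $1\le k\le n$ and $\gamma=k/n$. If there are a set $W$ of at least $3n/4$ vertices and a family of tests with $q(W^{(2)})=O(n^2/k)$, then $f(G)=\Omega(k)$.
\end{claim}
\begin{proof}
Let $R$ be the $\gamma$-sample whose blocks are the singletons of $W$, let $U$ be given by Lemma~\ref{lem:tests}, and put $X=R\cap U$. Then $\EV|X|\ge3k/16$. Let $Z$ count the ordered pairs $(x,y)\in X^2$ with $d_U(x)=d_U(y)$, including those with $x=y$. By Lemma~\ref{lem:tests},
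\[\EV Z\le k+O(\gamma^2q(W^{(2)}))=O(k).\]
The vertices of $X$ have at most $f(G)$ different degrees in $G[U]$, so $|X|^2\le f(G)Z$ by the Cauchy--Schwarz inequality. Hence $f(G)\ge(\EV|X|)^2/\EV Z=\Omega(k)$.
\end{proof}

Suppose first that $t\le2^{80}$. Let $k=\rho=n/h$, $\gamma=k/n$ and $I=0$, and run the procedure without extra splits. Since $\gamma\rho=t=O(1)$, the bounds~\eqref{eq:top} and~\eqref{eq:last} give
\[q(V_0^{(2)})=O(n^2/k+nh)=O(n^2/k).\]
So $f(G)=\Omega(n/h)$. This suffices, as $\Phi(n,h)=(n/h)(\log(1+t)/t)^{1/3}=O(n/h)$.

From now on, suppose that $t>2^{80}$. Define
\[p=\frac{\log t}{80h},\qquad k=(n^2p)^{1/3},\qquad\gamma=\frac kn,\qquad\rho=pn,\qquad s=\frac\rho k,\]
and also
\[g=t^{1/20}=2^{4ph},\qquad m=\frac n{g^2},\qquad I=\lfloor\log g\rfloor.\]
Since $h\ge(\log n)/2$, we have $p\le1/40$. Next, $\gamma\rho=s^2$, $k^2=sn$ and
\[s=(np^2)^{1/3}=\left(\frac{t\log^2t}{6400}\right)^{1/3}\ge t^{1/3}\ge g^6.\]
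In particular $1\le k\le n$ and $pm=ks/g^2\ge4$. As $k=\Theta(\Phi(n,h))$, it is enough to verify the hypothesis of Claim~\ref{claim:count} with $W=V_{-I}$.

Run the procedure with the following rule. In round $j$, whenever a part $A$ has mean $V_j$-distance at most $r_{j-1}$ and size greater than $40r_{j-1}/p=40\cdot2^{j-1}n$, make an extra split using Proposition~\ref{prop:extra}. The proposition applies, because the mean $A$-distance of $A$ is at most $r_{j-1}\le p|A|/40$, and
\[|A|>40\cdot2^{-I}n\ge\frac{40n}g=40\cdot2^{4ph}m.\]
The first step of the round ends when neither an ordinary nor an extra split is called for. Consequently, every part of $\cP_j$ has at most $40\cdot2^jn$ vertices, and so
\begin{equation}\label{eq:few}
|\Sigma_j|\le n^2\min\{1,40\cdot2^j\}.
\end{equation}

\begin{claim}
There are at most $g^2$ extra splits in total.
\end{claim}
\begin{proof}
Keep a list of sets, initially containing only $V$. When a part undergoes an extra split, remove the listed set containing it, if there is one, and add the two pieces to the list. At all times, each current part is either contained in a listed set or disjoint from all of them, so the listed sets remain pairwise disjoint. Each has at least $m$ elements, and the list grows at every extra split. So there are at most $n/m=g^2$ such splits.
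\end{proof}

Our family consists of the tests $(\cP_j,L_j)$ with weights $w_j$, together with the set $S$ from each extra split, with weight $1/(2g^2)$. The total weight is at most $1$. We bound the costs of the three kinds of pairs in turn.

By Proposition~\ref{prop:extra}, the pairs separated by extra splits have total cost at most
\[g^2\cdot2g^2\cdot\frac{2n^2}{pm}=\frac{4n^2g^6}{ks}\le\frac{4n^2}k.\]
For $j\ge-I$ we have $\gamma r_j=2^js^2\ge s^2/g\ge1$, so $\sqrt{1+\gamma r_j}=O(2^{j/2}s)$. As $r_j=2^jks$, it follows from~\eqref{eq:round} and~\eqref{eq:few} that
\[\sum_jq(\Sigma_j)=O\left(\frac{n^2}k\sum_{j\in\mathbb Z}(1+j^2)^{3/2}2^{-|j|/2}\right)=O\left(\frac{n^2}k\right).\]
Lastly, $hs=hpn/k\le(I+1)n/k$, so~\eqref{eq:last} gives
\[q(\Sigma_*)=O\left(\frac{n^2}k(I+1)(1+I^2)^{3/2}2^{-I/2}\right)=O\left(\frac{n^2}k\right).\]
Thus $q(W^{(2)})=O(n^2/k)$, and Claim~\ref{claim:count} completes the proof.
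\end{proof}

\section{Large homogeneous sets}\label{sec:large}
In this section we prove Theorem~\ref{thm:asymp}. With $k=n/h$, we run the procedure with $\rho$ a large multiple of $k$. Pairs from different parts then account for only a small multiple of $k$ coincidences of degrees. Within a part, we cannot afford to lose a constant factor, so we separate the degrees by hand. As in~\cite{NT,JKLY}, we do this using private neighbours. Exchanging a private neighbour of $x$ for a typical vertex of the same part alters the degree of $x$, and that of no other marked vertex.

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
We may assume that $h\le n$. Fix an integer $M\ge\max\{11,7/\eps\}$ and put
\[\eta=M^{-2},\qquad k=n/h,\qquad\gamma=1/h,\qquad\rho=Kk,\qquad D=16\rho/\eta^2,\]
where $K\ge1$ is a large constant depending only on $M$. Since $k/h\le C^{-2}$, we can then choose $C$ so large that
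\begin{equation}\label{eq:D}
1\le k\le\rho\le D\le\eta^2h/8.
\end{equation}
Run the procedure with $I=0$ and no extra splits, and use the tests $(\cP_j,L_j)$ with weights $w_j$. As $\gamma\rho\le1$, the bound~\eqref{eq:top} shows that the pairs meeting two different parts of $\cP_0$ have total cost $O(n^2/\rho)$. Here and below, implied constants depend on $M$ but not on $K$.

We begin by tidying up the parts. Let $b_{uv}$ be defined with respect to $\cP_0$. Since $\sum_{u,v}b_{uv}^2\le nL_0$, at most $\eta n$ vertices $u$ have $\sum_vb_{uv}^2>L_0/\eta$; discard them. Any two remaining vertices in the same part are at $V_0$-distance at most $2L_0/\eta=D$.

In each part $A$ that now has more than $h$ vertices, fix a vertex $c_A\in A$. For $v\in A$, let
\[\Delta_v=(\Gamma(v)\triangle\Gamma(c_A))\cap V_0,\]
so that $|\Delta_v|\le D$. Put $A^+=A\cap\Gamma(c_A)$ and $A^-=A\setminus\Gamma(c_A)$. If $x\in A^+$ and $y\in A^-$, then $y\in\Delta_x$ or $x\in\Delta_y$, according to whether or not $xy\in E$. Hence $|A^+||A^-|\le D|A|$, and the smaller of these two sets has at most $2D$ vertices. Discard it, and continue to write $A$ for what is left; it does not matter if $c_A$ itself is discarded. Let $F_A=G[A]$ if we kept $A^-$, and $F_A=\overline G[A]$ if we kept $A^+$. In both cases,
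\begin{equation}\label{eq:edge}
xv\in E(F_A)\quad\text{implies}\quad x\in\Delta_v.
\end{equation}
This step discards at most $2Dk\le\eta n$ vertices in all, so the set $W$ of remaining vertices has size at least $(1-3\eta)n$. Call a part \emph{large} if it still has more than $h$ vertices.

Next we define the blocks. Each part that is not large is a single block, of \emph{rank} $0$. In a large part $A$, list the vertices in increasing order of degree in $F_A$, and cut the list into consecutive blocks of size $h$, except that the last may be smaller. These blocks, and their vertices, have ranks $0,1,2,\dots$ in order. A vertex $x$ of rank $i\ge1$ has degree at least $i$ in $F_A$. Indeed, otherwise the first $ih+1$ vertices would have degree at most $i-1$, and the Caro--Wei theorem would give more than $h$ independent vertices in $F_A$. Fix a set $N_x$ of $i$ neighbours of $x$ in $F_A$.

Let $R$ be the $\gamma$-sample with these blocks, and let $\alpha$ and $U$ be given by Lemma~\ref{lem:tests}. We make the following definitions.
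\begin{itemize}
\item A vertex $v$ of a large part $A$ is \emph{spare} if $v\notin U$ and $\Delta_v\cap R=\emptyset$. The part $A$ is \emph{rich} if it has at least $\eta|A|/4$ spare vertices.
\item For $x\in R$ of positive rank, a vertex $v\in N_x$ is \emph{private to $x$} if $v\in U\setminus R$ and $\Delta_v\cap R=\{x\}$.
\item A vertex $x\in R\cap U$ of rank $i$ is \emph{active} if $i=0$, or if $i\not\equiv-1,-2\pmod M$, the part of $x$ is rich, and at least $i-\lfloor i/M\rfloor$ vertices are private to $x$.
\end{itemize}

\begin{claim}\label{claim:active}
The expected number of active vertices is at least $(1-6/M-10\eta)k$.
\end{claim}
\begin{proof}
We have $\EV|R|\ge(1-3\eta)k$ and $\EV|R\setminus U|\le3\eta k$. The ranks congruent to $-1$ or $-2$ modulo $M$ account for at most a $2/M$ proportion of each part, and so for at most $2k/M$ vertices of $R$ in expectation.

Let $x$ have rank $i\ge1$, and condition on $x\in R$. By~\eqref{eq:edge} and~\eqref{eq:D}, a vertex of $N_x$ fails to be private to $x$ with probability at most $\gamma(D+1)+3\eta\le4\eta$. By Markov's inequality, more than $i/M$ of them fail with probability at most $4\eta M=4/M$. This costs at most $4k/M$ vertices in expectation.

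Finally, let $A$ be a large part. The expected number of $v\in A$ for which $\Delta_v$ meets $R$ is at most $\gamma D|A|$, so this number exceeds $|A|/2$ with probability at most $2\gamma D\le\eta$. If it does not, then given $R$ and $\alpha$, the number of spare vertices is a sum of independent indicators with mean $\mu\ge\eta|A|/2$. By Chebyshev's inequality, it is less than $\mu/2$ with probability at most $4/\mu\le8/(\eta h)\le\eta$. So $A$ fails to be rich with probability at most $2\eta$. The large parts contain at most $2k$ blocks altogether, so this costs at most $4\eta k$ vertices in expectation.
\end{proof}

\begin{claim}\label{claim:lists}
Given $R$ and $U$, we can assign to each active vertex $x$, of rank $i$ say, a list of $i+1-\lfloor i/M\rfloor$ integers within $i$ of $d_U(x)$ with the following property. However one value is chosen from each list, some induced subgraph contains all the active vertices and gives them the chosen degrees.
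\end{claim}
\begin{proof}
A vertex $x$ of rank $0$ gets the list $\{d_U(x)\}$. Let $x$ have rank $i\ge1$ and lie in the part $A$. If $v$ is private to $x$ and $v'\in A$ is spare, then
\[\Gamma(v')\cap R=\Gamma(c_A)\cap R\qquad\text{and}\qquad\Gamma(v)\cap R=(\Gamma(c_A)\cap R)\triangle\{x\}.\]
So replacing $v$ by $v'$ in $U$ changes $d_U(x)$ by $\pm1$, with a sign depending only on $x$, and leaves $d_U(y)$ unchanged for every other $y\in R$. The list of $x$ consists of the values obtained by making between $0$ and $i-\lfloor i/M\rfloor$ such exchanges.

No vertex is private to two different vertices, and no vertex of $R$ is removed. The exchanges in $A$ need at most $\sum_{i\le|A|/h}i\le(|A|/h)^2\le|A|k/h\le\eta|A|/4$ spare vertices, and these are available because $A$ is rich. So all the exchanges can be made simultaneously.
\end{proof}

We now choose values from these lists at random, independently for different parts. In each part, go through the active vertices in increasing order of rank, and give each a uniformly random value from its list among those not yet used in that part. A vertex of rank $i$ is preceded by at most $i-2\lfloor i/M\rfloor$ active vertices of its part. It therefore has at least $\lfloor i/M\rfloor+1\ge(i+1)/M$ values to choose from. Active vertices in the same part receive different values.

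Let $x,y\in W$ lie in different parts, where $x$ has rank $i$ and $y$ has rank at most $i$. They can receive the same value only if $x,y\in R$ and $|d_U(x)-d_U(y)|\le2i$. Given $R$, $U$ and the choices made in the part of $y$, this happens with probability at most $M/(i+1)$. By Lemma~\ref{lem:tests}, the probability that $x$ and $y$ are both active and receive the same value is at most
\[\gamma^2\cdot(4i+1)\cdot O(q(x,y))\cdot\frac M{i+1}=O(\gamma^2q(x,y)).\]
The expected number of such pairs is thus $O(\gamma^2n^2/\rho)=O(k/K)$, which is at most $\eta k$ if $K$ is large enough. The number of distinct values is at least the number of active vertices minus the number of these pairs. By Claims~\ref{claim:active} and~\ref{claim:lists},
\[f(G)\ge(1-6/M-11\eta)k\ge(1-7/M)k\ge(1-\eps)n/h.\qedhere\]
\end{proof}

\section{Constructions}\label{sec:constr}
It remains to prove Theorem~\ref{thm:upper}. For $h\le n^{1/2-\eps}$, a random graph suffices, and the discrepancy argument below is that of Bukh and Sudakov~\cite{BS} and Long and Ploscaru~\cite{LP1}. When $h$ is closer to $n^{1/2}$, we blow up the vertices of a smaller random graph into cliques, which replaces $\log n$ by $\log(1+n/h^2)$.

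\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $t=n/h^2$. If $t\le1$, let $G$ be a disjoint union of $\lceil n/h\rceil\le h$ cliques, each of size at most $h$. Then $\hom(G)\le h$ and $f(G)\le2n/h\le2\Phi(n,h)$, since $\log(1+t)\ge t$.

Now let $t>1$. Put $b=1$ if $h\le n^{1/4}$, and $b=\lfloor h/12\rfloor$ otherwise. Let
\[N=\lceil n/b\rceil\qquad\text{and}\qquad p=\min\left\{\frac12,\frac{20\log(1+t)}h\right\},\]
and let $H$ be the binomial random graph on $[N]$ with edge probability $p$. Form $G$ by replacing each vertex of $H$ with a clique of size $b$ and each edge with a complete bipartite graph, and then deleting vertices until $n$ remain. We show that $G$ has the required properties with probability $1-o(1)$.

The expected number of independent sets of size $h+1$ in $H$ is $\binom N{h+1}(1-p)^{h(h+1)/2}$. If $p=1/2$, this is at most $1/(h+1)!$, because $N\le n\le2^{h/2}$. Otherwise, as $N/h\le13t^2$ for both choices of $b$, it is at most
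\[\left(\frac{eN}h\,2^{-ph/2}\right)^{h+1}\le\left(\frac{36t^2}{(1+t)^{10}}\right)^{h+1}\le2^{-h}.\]
If $h\le n^{1/4}$, then $G=H$, and the same bounds hold for cliques since $p\le1/2$. If $h>n^{1/4}$, then $p\le n^{-1/5}$, so the expected number of copies of $K_{13}$ in $H$ is at most $n^{13-78/5}=o(1)$. In the absence of such copies, the cliques of $G$ have size at most $12b\le h$. Hence $\hom(G)\le h$ with probability $1-o(1)$.

For $X,Y\subset[N]$, let $e(X,Y)$ count the pairs $(i,j)\in X\times Y$ with $ij\in E(H)$. This is a sum of independent variables with values in $[0,2]$. Its mean is within $N$ of $p|X||Y|$, and its variance is at most $2p|X|N$. Apply Proposition~\ref{prop:bern} with $\lambda=6(N\sqrt{p|X|}+N)$, and take a union bound over the $4^N$ choices of $X$ and $Y$. With probability at least $1-2\cdot4^Ne^{-2N}=1-o(1)$, we have
\begin{equation}\label{eq:disc}
\big|e(X,Y)-p|X||Y|\big|\le7\big(N\sqrt{p|X|}+N\big)\quad\text{for all }X,Y\subset[N].
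\end{equation}

Assume~\eqref{eq:disc}, and suppose that $G[U]$ has at least $3k$ distinct degrees. Let $u_i\le b$ be the number of vertices of $U$ in the $i$th clique, and let $Y_l=\{i:u_i\ge l\}$ for $1\le l\le b$. All vertices of $U$ in the $i$th clique have degree $u_i-1+\sum_le(\{i\},Y_l)$ in $G[U]$. So there are $k$-element sets $X,X'\subset[N]$ such that every degree indexed by $X$ exceeds every degree indexed by $X'$ by at least $k$. Summing these degrees, and using $kb\le Nb\le2n$, we obtain
\[k^2\le kb+\sum_{l=1}^b\big(e(X,Y_l)-e(X',Y_l)\big)=O\big(n\sqrt{pk}+n\big).\]
Therefore $f(G)=O((n^2p)^{1/3}+n^{1/2})$. Both terms are $O(\Phi(n,h))$, since $t>1$.
\end{proof}

\section{Conclusion}\label{sec:conc}
Theorems~\ref{thm:lower} and~\ref{thm:upper} show that the minimum of $f(G)$ over $n$-vertex graphs with $\hom(G)\le h$ is $\Theta(\Phi(n,h))$ for all $2\log n\le h\le n$. Theorem~\ref{thm:asymp} shows that it is $(1+o(1))n/h$ when $h/n^{1/2}\to\infty$ and $h=o(n)$. Our proof of the latter discards a small proportion of the vertices, and so does not give the exact value, which is known from~\cite{JKLY} when $h\ge Cn^{9/10}$.

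\begin{problem}
Is there a constant $C$ such that $f(G)\ge n/\hom(G)$ for every $n$-vertex graph $G$ with $\hom(G)\ge Cn^{1/2}$?
\end{problem}

For $h\le n^{1/2-\eps}$, our results show that binomial random graphs minimise $f$ up to a constant factor. It would be interesting to know whether they do so asymptotically.

\end{document}
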